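# Chimera states for directed rings of every size and every coupling range above one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a ring of $N$ identical phase oscillators with inertia, each driven by $P$ neighbors on one side, has stable chimera states whenever $2\le P<N/2$. They exist on an interval of attractive phase lags for all sufficiently strong couplings, and for $P\ne3$ they are exponentially stable periodic orbits. The chimera region is therefore unbounded, and it does not vanish however small $P/N$ is. The frequency gap of these states is proportional to the coupling strength. For $P=1$ we prove that no solution can sustain such a gap.

**Strong one-way coupling destabilizes synchrony in a ring of inertial oscillators, because a disturbance grows as it travels around the loop. The same effect threatens the coherent part of a chimera. We show that a chimera can avoid it. Its detached oscillators leave a narrow passage in the coherent part, which transmits the torque needed for rotation but almost none of a disturbance. Such a passage can be formed as soon as each oscillator has two inputs.**

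## I. INTRODUCTION

In a chimera state, identical oscillators split into groups that behave differently [1,2]. In finite networks such patterns may be only transients [3], so their stability needs proof. Ashwin and Burylko [4] introduced *weak chimeras*, in which some oscillators share a mean frequency and others do not. Their existence has been proved in modular networks [4,5].

With inertia, weak chimeras appear as solitary states [6]. These have been analyzed for two populations [7], global coupling [8], three symmetrically coupled oscillators [9], and undirected complex networks [10]. Links between clusters of very different frequencies are known to average out [10–13], and we use this idea below.

Jaros, Levchenko, Kapitaniak and Maistrenko [14] discovered numerically that chimeras also occur in rings with purely one-sided coupling. They found them for $(N,P)=(3,1),(5,2),(7,3),(9,3),(9,4)$, and for $N=100$ in a parameter island that shrinks as $P$ decreases from 40 to 20. They found none for $N=100$, $P=15$, or for $P=1$, $N>3$. Rigorous work on the same graph treats phase-locked states without inertia [15]. We know of no earlier existence proof for chimeras in the model of Ref. [14].

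Here we prove that stable chimeras exist for every pair with $2\le P<N/2$. The main obstacle is familiar from consensus theory: directed cycles tend to produce complex Laplacian eigenvalues [16], which destabilize second-order dynamics [17]. We construct a rotating cluster that winds around the ring and nevertheless has a real spectrum.

## II. ONE DETACHED OSCILLATOR: P=2 CASE

In the frame rotating with the free oscillators, the model of Ref. [14] is

$$m\ddot\theta_i+\varepsilon\dot\theta_i=\frac{\mu}{P}\sum_{j=1}^{P}\sin(\theta_{i+j}-\theta_i-\alpha),\qquad i\in\mathbb Z_N. \tag{1}$$

A *trapping region* is a nonempty compact set that the forward flow maps into its interior. It contains an asymptotically stable invariant set.

**Theorem.** *Fix $m,\varepsilon>0$ and integers $1\le P<N/2$.*

*(a) Let $P\ge2$. There are a splitting of the ring into sets $C$ and $D$ with $|C|\ge4$, $|D|\ge1$, an interval $I\subset(0,\pi/2)$ of positive length, a function $f$ on $I$ with $|f|>1/2$, and a number $\mu_0$ with the following property. For all $\alpha\in I$ and $\mu>\mu_0$, Eq. (1) has a trapping region in which the phase differences in $C$ stay within $O(\mu^{-3/4})$ of constants, and*

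$$\dot\theta_i=\frac{f(\alpha)\,\mu}{P\varepsilon}+O(1)\quad(i\in C),\qquad \dot\theta_i=O(1)\quad(i\in D).$$

*If $P\neq3$, all trajectories in this region converge, up to a common phase shift, to one exponentially stable orbit that is periodic in the phase differences. If $P=2$, then $|D|=1$.*

*(b) Let $P=1$. Then $\limsup_{t\to\infty}|\dot\theta_i-\dot\theta_j|=o(\mu)$ as $\mu\to\infty$, uniformly in $\alpha$ and in the initial conditions.*

Rescaling time by $\sqrt{\mu/(mP)}$ gives

$$\ddot\theta_i+\gamma\dot\theta_i=\sum_{j=1}^{P}\sin(\theta_{i+j}-\theta_i-\alpha),\qquad \gamma=\varepsilon\sqrt{\frac{P}{m\mu}}, \tag{2}$$

so strong coupling means small $\gamma$. We first prove two lemmas valid for all $P$, and then apply them to $P=2$. Numerical angles are given in degrees.

### A. Separating the groups

Call $C$ and the connected components of $D$ *groups*. Write the right side of (2) as $F+X$, where $F$ contains the links within groups and $X$ the links between $C$ and $D$.

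A phase configuration $\theta^*$ of a group is *good with force $f$* if two conditions hold:

- $F_i(\theta^*)=f$ for all members of the group.
- The stiffness matrix $L=-F'(\theta^*)$ of the group has real simple eigenvalues, all positive except the zero due to phase shifts.

**Lemma 1.** *Suppose that, on a compact interval of $\alpha$, the set $C$ has a good configuration with force $f\ne0$ and each component of $D$ has one with force $0$, all continuous in $\alpha$. For small $\gamma$, Eq. (2) has a trapping region in which $\dot\theta=(f/\gamma)\mathbf 1_C+O(\gamma)$, and phase differences within groups are $O(\gamma^{3/2})$-close to those of $\theta^*$. If $D$ is connected, then, modulo the common phase, the region is attracted to one exponentially stable periodic orbit.*

*Proof.* Put $\Omega=f/\gamma$ and $\partial=\sum_{i\in C}\partial/\partial\theta_i$. Then

$$\dot\theta=\Omega\mathbf 1_C+v,\qquad \dot v=F-f\mathbf 1_C-\gamma v+X .$$

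Here $\partial F=0$, and $X$ has zero mean under the rotation generated by $\partial$. A zero-mean term $\gamma^nW$ is removed by adding $\Omega^{-1}\gamma^n\partial^{-1}W$ to the variables, where $\partial^{-1}W$ is the zero-mean primitive. This creates only terms of order $\gamma^{n+1}$ and higher.

Removing $X$ creates the first-order terms $\Omega^{-1}\partial^{-1}X$ and $-\Omega^{-1}(\partial^{-1}X)'v$, both of zero mean. Two further steps therefore give variables $x=\theta+O(\gamma^2)$, $y=v+O(\gamma)$ with

$$\begin{aligned}\dot x&=\Omega\mathbf 1_C+y+\gamma^2A(x,y)+O(\gamma^3),\\ \dot y&=F(x)-f\mathbf 1_C-\gamma y+\gamma^2B(x,y)+O(\gamma^3),\end{aligned}$$

where $\partial A=\partial B=0$. The remainders are uniform in $C^1$ for $|y|\le1$, and all steps respect the common phase shift.

Let $L$ now be the block-diagonal stiffness matrix of all groups. Write $x=\theta^*+\varphi+\xi$ and $y=\nu+\eta$, with $\varphi,\nu\in\ker L$ and $\xi,\eta\in\operatorname{ran}L$. Since $\varphi$ shifts whole groups, $F(x)-f\mathbf 1_C=-L\xi+O(|\xi|^2)$.

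Let $A_0(\varphi),B_0(\varphi)$ be the components in $\operatorname{ran}L$ of $A,B$ at $(\theta^*+\varphi,0)$, and set

$$w=(w_1,w_2)=(\xi-\gamma^2L^{-1}B_0,\ \eta+\gamma^2A_0).$$

The fast rotation does not contribute to $\dot A_0$ or $\dot B_0$. Hence

$$\begin{aligned}\dot w&=(w_2,\,-Lw_1-\gamma w_2)+O(|w|^2+\gamma^2|w|+\gamma^2|\nu|+\gamma^3),\\ \dot\nu&=-\gamma\nu+O(|w|^2+\gamma^2).\end{aligned} \tag{3}$$

In an eigenbasis of $L$ on its range, with eigenvalues $\lambda_l>0$, define

$$\|w\|^2=\sum_l\Big[(w_{2l}+\tfrac\gamma2w_{1l})^2+(\lambda_l-\tfrac{\gamma^2}4)w_{1l}^2\Big].$$

The linear part of (3) contracts this norm at rate $\gamma/2$. Consider the region $\|w\|\le\gamma^{3/2}$, $|\nu|\le K\gamma$, with $\varphi$ arbitrary on its torus. On the two parts of its boundary,

$$\tfrac{d}{dt}\|w\|\le-\tfrac12\gamma^{5/2}+O(\gamma^3),\qquad \tfrac d{dt}|\nu|\le-K\gamma^2+O(\gamma^2).$$

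The last error constant does not depend on $K$. So the region is trapping for $K$ large and $\gamma$ small.

If $D$ is connected, the only coordinate besides $(w,\nu)$ and the common phase is $\psi=\varphi_C-\varphi_D$. We have $\dot\psi/\Omega=1+O(\gamma^2)$, with gradient $O(\gamma)$. With $\psi/\Omega$ as time, the Jacobian in $(w,\nu)$ differs from the linear part of (3) by $O(\gamma^{3/2})$, which is small compared with $\gamma/2$. The return map to $\psi=0\pmod{2\pi}$ is thus a contraction of a closed convex set. Its fixed point gives the orbit. ∎

In the original time, these are the estimates of Theorem (a). It remains to find good configurations.

### B. The passage

List the oscillators so that each is driven by the $P$ preceding ones, cyclically. Number the members of $C$ as $0,\dots,M$ in this order, and let $I_j$ be the set of inputs of $j$ within $C$. We shall always arrange that

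$$I_0=\{M\},\qquad I_1=\{0\},\qquad I_j\subset\{0,\dots,j-1\}\quad(j\ge2). \tag{4}$$

Nodes 0 and 1 form the passage. Put $z_j=e^{i\theta_j}$ and $Z_j=\sum_{l\in I_j}z_l=R_je^{i\Psi_j}$. Starting from $\theta_0=0$, we solve $F_j=-1$ for $j\ge1$ by

$$\theta_j=\Psi_j-\alpha+\arcsin\frac1{R_j},\qquad k_j:=L_{jj}=\sqrt{R_j^2-1}, \tag{5}$$

with angles continuous in $\alpha$. Write $q_j=\theta_j-\theta_{j-1}$, so that $q_1=90^\circ-\alpha$ and $k_1=0$. The remaining equation $F_0=-1$ reads

$$S(\alpha):=\theta_M+q_1\equiv0\pmod{360^\circ}. \tag{6}$$

Rows $j\ge2$ of the eigenvalue problem $Lu=\lambda u$ are

$$(k_j-\lambda)u_j=\operatorname{Re}Y_j,\qquad Y_j=\sum_{l\in I_j}u_le^{i(\theta_l-\theta_j-\alpha)}. \tag{7}$$

With $\Pi(\lambda)=\prod_{j=2}^M(k_j-\lambda)$, they give $\Pi\,u_M=Q_0(\lambda)u_0+Q_1(\lambda)u_1$ for certain polynomials $Q_0,Q_1$. Constants solve (7) at $\lambda=0$, so $Q_0(0)+Q_1(0)=\Pi(0)$.

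**Lemma 2.** *Let $S$ cross a multiple of $360^\circ$ at $\alpha^*$, where $R_2,\dots,R_M>1$. Assume that one of the following holds at $\alpha^*$:*

*(i) $k_2,\dots,k_M$ are distinct;*

*(ii) exactly one pair coincides, at a value $\lambda_0$, and $Q_0(\lambda_0)$, $Q_0(0)$, $Q_1(0)$ are positive.*

*Then $C$ has a continuous family of good configurations with $|f|>1/2$ on some open interval of $\alpha$, which can be taken arbitrarily close to $\alpha^*$.*

*Proof.* For small $\delta>0$, replace $\arcsin(1/R_j)$ in (5) by $\arcsin(\cos\delta/R_j)$. Then $F_j=-\cos\delta$ for $j\ge1$, and $k_1=\sin\delta$. Fix $\sigma=\pm1$. By the intermediate value theorem, the equation $\theta_M+90^\circ-\alpha\equiv\sigma\delta$ has a solution $\alpha$ tending to $\alpha^*$ as $\delta\to0$. There $F_0=-\cos\delta$ and $k_0=L_{00}=\sigma\sin\delta$.

The matrix $L$ is triangular except for the entry $L_{0M}=-k_0$. Its characteristic polynomial, in terms of the perturbed quantities, is

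$$\chi=(k_0-\lambda)(k_1-\lambda)\Pi-k_0\big[(k_1-\lambda)Q_0+k_1Q_1\big].$$

As $\delta\to0$, $\chi$ tends to $\lambda^2\Pi$. Thus simple roots of $\Pi$ persist as positive eigenvalues.

For the two small roots, put $\lambda=x\sin\delta$, and let $p$ be the limiting value of $Q_1(0)/\Pi(0)$. Then

$$\frac{\chi}{\Pi(0)\sin^2\delta}\longrightarrow x(x-1-\sigma p).$$

These roots are therefore the exact eigenvalue $0$ and a real eigenvalue $(1+\sigma p+o(1))\sin\delta$. In case (i), choose $\sigma$ so that $\sigma p\ge0$.

In case (ii) we have $0<p<1$, so either sign is allowed. Let $k_i$ be one of the two entries tending to $\lambda_0$. Then $\chi(k_i)=k_0[\lambda_0Q_0(\lambda_0)+o(1)]$ has the sign of $\sigma$. At fixed points close to $\lambda_0$ on either side, $\chi$ has the sign of the limiting $\Pi''(\lambda_0)$. Taking $\sigma$ opposite to this sign splits the double root into two real roots.

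So the configuration is good for small $\delta$. Zero is an algebraically simple eigenvalue, hence $\mathbf 1\notin\operatorname{ran}L$. The implicit function theorem continues $(\theta^*,f)$, with $\theta_0^*=0$, to nearby $\alpha$, and the configuration remains good. ∎

### C. The chain

Suppose that $I_j=\{j-2,j-1\}$ for $2\le j\le J$, and let $0\le\alpha\le90^\circ$. In this subsection indices do not exceed $J$. Equation (5) becomes

$$q_j=g(q_{j-1}),\qquad k_j=k(q_{j-1}),$$

where

$$g(q)=h(q)-\frac q2-\alpha,\qquad h(q)=\arcsin\frac1{2\cos(q/2)},\qquad k(q)=\sqrt{1+2\cos q}.$$

For $|q|<90^\circ$ we have $h'=\tan(q/2)/(2k)\in(-\frac12,\frac12)$, so $-1<g'<0$. The map $g$ sends $[-90^\circ,90^\circ]$ onto $[-\alpha,90^\circ-\alpha]$. In particular, $1\le k_j\le\sqrt3$.

Set $q_0=-90^\circ$, so that $q_1=g(q_0)$. For $\alpha<90^\circ$, monotonicity gives

$$q_2<q_4<\dots<q_5<q_3<q_1. \tag{8}$$

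Also $g(-q)=g(q)+q$, whence $q_{j+2}-(q_j+q_{j+1})=g(q_{j+1})-g(-q_j)$. By the mean value theorem,

$$\operatorname{sign}q_{j+2}=\operatorname{sign}(q_j+q_{j+1}). \tag{9}$$

*At most one pair among $k_2,\dots,k_J$ coincides.* By (8), a coincidence requires $q_i=-q_j$ with $1\le i<j<J$. Take $i$ minimal, and say $q_i>0$; the other sign is symmetric. Then (8) gives $q_{i+1}\le-q_i$, and (9) gives $q_{i+2}\le0$. All terms after $q_i$ lie between $q_{i+1}$ and $q_{i+2}$. They are thus nonpositive and distinct, so there is no second pair.

*Bounds on the angles.* Let $\alpha\le60^\circ$. We use $h\ge30^\circ$ and $h(45^\circ)<33^\circ$. First, $q_2\ge-15^\circ-\alpha/2$, and $q_2\le0$ by (9). Next, $q_3\le g(-\alpha)\le30^\circ$ and $q_3<41^\circ-3\alpha/4$. The latter gives $q_4>9^\circ-5\alpha/8$. Together with (8),

$$-45^\circ\le q_2\le0,\qquad |q_j|\le30^\circ\quad(j\ge3). \tag{10}$$

At $\alpha=0$ we have $q_2=0$, so $q_j\ge0$ for all $j\ge1$. At $\alpha=60^\circ$,

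$$q_1=30^\circ,\qquad q_2<-42^\circ,\qquad q_3<-4^\circ,\qquad q_4<-18^\circ, \tag{11}$$

and all later $q_j$ are negative. The last bound follows from $q_4<-27^\circ-q_3/2$ and $q_4<q_3$.

*Positivity.* For $0<\alpha<90^\circ$, Eq. (7) reads

$$(k_j-\lambda)u_j=c_j^+u_{j-1}+c_j^-u_{j-2},\qquad c_j^\pm=\tfrac12\big(k_j\pm\tan\tfrac{q_{j-1}}2\big)>0.$$

Take $(u_0,u_1)=(1,0)$ and put $\rho_j=u_{j-1}/u_j$. Then $\rho_2=0$, and for $j\ge3$

$$\rho_j=\frac{k_j-\lambda}{d_j},\qquad d_j=c_j^++c_j^-\rho_{j-1}.$$

It follows that

$$u_J\prod_{j=2}^J(k_j-\lambda)=c_2^-d_3\cdots d_J, \tag{12}$$

where the values $\lambda=k_j$ are included by continuity.

Let $\alpha\le60^\circ$ and $0\le\lambda\le\sqrt3$. By (10), $k_3\ge1.55$ and $d_3\ge0.56$, so $\rho_3>-1/3$. For $j\ge4$ we have $k_j\ge1.65$, and $\rho_{j-1}>-1/3$ implies $d_j\ge(k_j-2\tan15^\circ)/3>0.37$. Induction gives

$$d_j>0.37,\qquad\rho_j>-\tfrac13,\qquad\text{and}\quad\rho_j<\tfrac12\ \text{ if }\lambda\ge1.55. \tag{13}$$

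**Proof of Theorem (a) for $P=2$.** Let $D$ be a single oscillator, which is trivially good. Then $C$ is a chain with $J=M=N-2$, and $S(0)>0$. If $M\ge4$, then $S(60^\circ)<0$ by (11). If $M=3$, then $S(90^\circ)<0$, since there $q_1=0$, $q_2=-60^\circ$ and $q_3<0$. Being analytic, $S$ crosses zero at some $\alpha^*$ in $(0,60^\circ)$ or $(0,90^\circ)$, respectively.

By (12) and (13), $Q_0>0$ on $[0,\sqrt3]$. For $M=3$ this follows directly from $Q_0=c_2^-c_3^+$. Also $Q_1(0)>0$, because all $c_j^\pm$ are positive. Lemmas 2 and 1 apply. ∎

## III. DETACHED GROUPS: P≥3 CASE

### A. Choice of the splitting

We describe a splitting by a cyclic word in the letters $C,D$, in which each site is driven by the $P$ sites to its left. Exponents denote repetition, and the first letter is node 0.

For $P=3$, write $N=5+4n+2a+b$ with $a,b\in\{0,1\}$, and use

$$(CD)^a(C^3D)^nC^{3+b}D^2 .$$

For $P=4$ and $N=4n+9$, use

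$$(C^2D^2)^nC^4DCD^3 .$$

In all other cases, write $N-2P+1=nP+\ell$ with $0\le\ell<P$, and use

$$\begin{aligned}&(C^2D^{P-2})^nC^{P+\ell}D^{P-1}&&\text{if }\ell\le1,\\ &CD^{\ell-1}(C^2D^{P-2})^nC^PD^{P-1}&&\text{if }\ell\ge2.\end{aligned}$$

For example, $(N,P)=(100,15)$ gives $CD^{10}(C^2D^{13})^4C^{15}D^{14}$.

Reading off the $P$ letters before each $C$ shows that (4) holds and that $C$ has one of three types. In Types I and II, $J$ denotes the third node of the last run of at least three letters $C$.

- **Type I** (all cases not listed below). The nodes up to $J\ge3$ form a chain. It is followed by a possibly empty *tail*, with $I_j=\{J-2,\dots,j-1\}$ for $J<j\le M$.
- **Type II** ($P=4$, $N=4n+9$). Here $J=2n+2$ and $M=J+2$. The inputs are as in Type I, except that $I_M=\{J-1,J,J+1\}$.
- **Type III** ($P\ge5$, $N\le3P-3$). Here $M=P$. Put $r=3P-N$, so that $3\le r<M$. Then $I_j=\{0,\dots,j-1\}$ for $1\le j\le r$, and $I_j=\{1,\dots,j-1\}$ for $j>r$.

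Each word contains $P$ consecutive letters $C$, so $D$ has no directed cycle. Number a component of $D$ as $0,1,\dots$, starting after such a run. The inputs of node $j\ge1$ within $D$ are then $\{l_j,\dots,j-1\}$, where

$$l_1=0,\qquad l_j\le l_{j+1},\qquad l_j\le j-2\quad(j\ge2). \tag{14}$$

To check the last inequality, note that the $P$ sites before a node $j\ge2$ contain at least two letters $D$. This is immediate in the final run of the word. Elsewhere these sites contain at most three letters $C$, and at most two if $P=4$. In particular, $D$ is connected for $P\ge4$. For $P=3$, the components are single sites and the final pair $D^2$. When $a=1$, that pair is joined by the first $D$ of the word, which receives both inputs.

### B. The detached groups

**Lemma 3.** *For a group satisfying (14), every open interval of $\alpha$ contains a subinterval carrying a continuous family of good configurations with force $0$.*

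*Proof.* Use the notation $z_j,Z_j,R_j$ for this group. Put $\zeta=e^{-i\alpha}$, $z_0=1$ and $z_j=\zeta Z_j/R_j$. Then all forces vanish, and $L$ is triangular with diagonal $0,R_1,R_2,\dots$. We show that the $R_j$ are distinct nonzero analytic functions on a subinterval. A further restriction of the interval then proves the lemma.

With $\bar Z_j=\sum_{l\in I_j}z_l^{-1}$, we have

$$z_j^2=\zeta^2Z_j/\bar Z_j,\qquad R_j^2=Z_j\bar Z_j .$$

These functions are algebraic in $\zeta$. Continue them together to Puiseux series at $\zeta=\infty$, and let $t_j$ be the leading exponent of $z_j$. Thus $t_0=0$ and $t_1=1$.

Suppose $t_0<\dots<t_{j-1}$. Then $Z_j$ and $\bar Z_j$ have leading exponents $t_{j-1}$ and $-t_{l_j}$. In particular $Z_j\not\equiv0$, so $z_j$ is analytic on a subinterval, and

$$t_j=1+\tfrac12(t_{j-1}+t_{l_j}).$$

Subtracting the same formula for $j-1$ gives $t_j>t_{j-1}$, which continues the induction.

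Since $l_j\le j-2$ for $j\ge2$, the formula also shows inductively that $2^{j-1}t_j$ is an odd integer for $j\ge1$. Hence, for $j\ge2$, the leading exponent $t_{j-1}-t_{l_j}$ of $R_j^2$ is an odd multiple of $2^{2-j}$. These exponents differ from each other and from the exponent $0$ of $R_1^2=1$. ∎

It now suffices to verify the hypotheses of Lemma 2 for each type.

### C. Type I

Equation (5) says that $Z_j=e^{i\alpha}(k_j-i)z_j$. Whenever $I_{j+1}=I_j\cup\{j\}$, we have $Z_{j+1}=Z_j+z_j$. With $s=\sin\alpha$ and $\kappa=k_j+\cos\alpha$, this gives $(k_{j+1}-i)e^{iq_{j+1}}=\kappa-i(1+s)$, that is,

$$k_{j+1}^2=\kappa^2+2s+s^2,\qquad q_{j+1}=\arcsin\frac1{R_{j+1}}-\arcsin\frac{1+s}{R_{j+1}}. \tag{15}$$

For $0\le\alpha\le60^\circ$ and $k_j\ge1$, it follows that $k_{j+1}\ge k_j+\frac12$ and $q_{j+1}\le0$. Moreover, in radians,

$$\frac s{R_{j+1}}\le|q_{j+1}|\le\arctan\frac s\kappa\le\frac\alpha2 . \tag{16}$$

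For the middle inequality, note that the imaginary part of $(\kappa-is)e^{i|q_{j+1}|}$ has the sign of $k_{j+1}\kappa-\kappa^2-s-s^2$. This is nonpositive because $2k_{j+1}\kappa\le k_{j+1}^2+\kappa^2$.

An empty tail was treated in Sec. II, so let $M>J$. Again $S(0)>0$. At $\alpha=60^\circ$ we have $q_4<-16^\circ$: by (11) if $J\ge4$, and by (16) with $R_4\le3$ if $J=3$. Hence

$$S(60^\circ)<60^\circ-42^\circ-4^\circ-16^\circ<0,$$

and $S$ crosses zero at some $\alpha^*\in(0,60^\circ)$.

Since $k_J\ge1.55$, the tail values $k_j$ exceed 2, and they increase strictly. So there is at most one coincidence, and it lies at some $\lambda_0\le\sqrt3$.

Let $0\le\lambda\le\sqrt3$. Normalize the solution in (12) so that

$$(u_{J-2},u_{J-1},u_J)=(\rho_J\rho_{J-1},\ \rho_J,\ 1).$$

To prove $Q_0(\lambda)>0$, it suffices to show that $u_M>0$. For $j\ge J$ with $\lambda<k_j$, Eq. (7) gives

$$Y_{j+1}=e^{i|q_{j+1}|}\Big(Y_j+\frac{e^{-i\alpha}\operatorname{Re}Y_j}{k_j-\lambda}\Big).$$

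This real-linear map preserves the sector $\Sigma=\{-90^\circ<\arg Y\le90^\circ-\alpha\}$. Indeed, it sends the two edges to the directions

$$-90^\circ+|q_{j+1}|\qquad\text{and}\qquad90^\circ-\alpha-\arctan\frac{s}{k_j-\lambda}+|q_{j+1}|,$$

and both lie in $\Sigma$ by (16). There are two ways to enter the sector.

If $\rho_J>0$, then $\lambda<k_J$ and $Y_J/\rho_J=E_++\rho_{J-1}E_-$. Here $E_\pm=e^{-i(h(q)\mp q/2)}$, with $q=q_{J-1}$, lie in the fourth quadrant. The sum has real part $d_J>0$ and argument less than $\arcsin\frac13<30^\circ$. So $Y_J\in\Sigma$.

If $\rho_J\le0$, then $\lambda\ge k_J\ge1.55$, and (13) gives $|u_{J-1}|+|u_{J-2}|<\frac12$. So $\arg Y_{J+1}$ differs by less than $30^\circ$ from $|q_{J+1}|-\alpha\in[-60^\circ,0]$. Hence $Y_{J+1}\in\Sigma$.

In both cases $u_j>0$ throughout the tail, and $Q_0(\lambda)>0$. For $(u_0,u_1)=(0,1)$ and $\lambda=0$, the values $u_1,\dots,u_J$ are positive. Then $Y_J$ lies in the fourth quadrant, and the same argument gives $Q_1(0)>0$. Lemma 2 applies.

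### D. Type II

Only the last node is new. For $0\le\alpha\le60^\circ$, the bounds (10) and (16) give $R_M\ge1+\cos45^\circ+\cos30^\circ>2$. We take $\Psi_M$ between the smallest and largest of $\theta_{J-1},\theta_J,\theta_{J+1}$.

At $\alpha=0$ these three phases are positive, so $S(0)>0$. At $\alpha=60^\circ$ we have $\Psi_M<0$. For $J\ge4$ this holds because all three phases are negative. For $J=2$ it holds because $\theta_1=30^\circ$, $\theta_2<-12^\circ$ and $-45^\circ\le\theta_3<-28^\circ$. Thus $\theta_M<-30^\circ$ and $S(60^\circ)<0$. So $S$ crosses zero at some $\alpha^*\in(0,60^\circ)$.

Both $k_{J+1}$ and $k_M$ exceed all the chain values. We claim that they differ at $\alpha^*$. The sums $Z_{J+1}$ and $Z_M$ share the part $z_{J-1}+z_J$. Their moduli therefore agree only if

$$|q_{J+1}+q_J/2|=|q_{J-1}+q_J/2|.$$

Write $x=q_{J-1}$ and $y=q_J=g(x)$. Since $J$ is even, $y<x$. There are two possibilities.

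*First, $q_{J+1}=x$.* Then $x\le0$, and subtracting the force equations of nodes $J$ and $J+1$ gives

$$\sin(y+\alpha)=\sin(x+\alpha)+\sin(2x+y+\alpha).$$

But $0<y+\alpha<x+\alpha\le60^\circ$. Also $y<x$ implies $3x/2>h(x)-\alpha\ge-30^\circ$, so $2x+y+\alpha=3x/2+h(x)$ lies in $(0,33^\circ)$. The right side exceeds the left, a contradiction.

*Second, $x+y=-q_{J+1}\ge0$.* Then $\theta_{J+1}=\theta_{J-2}$, so $Z_M=Z_{J+1}$ and $\theta_M=\theta_{J-2}$. By (8), each earlier pair satisfies $q_{2i-1}+q_{2i}=g(-q_{2i-1})\ge g(-x)=x+y\ge0$. Thus $\theta_M\ge0$ and $S>0$, again a contradiction.

For $J=2$, case (i) of Lemma 2 now applies. For $J\ge4$, the phases $\theta_{J\pm1}$ lie within $30^\circ$ of $\theta_J$. The coefficients in row $M$ of (7) are $\cos(\theta_l-\Psi_M-\arcsin(1/R_M))$. They are therefore positive, and the one with $l=J$ exceeds $\frac12$.

In the normalization of Sec. III C we have $u_{J-1}>-\frac13$, $u_J=1$ and $u_{J+1}>0$. Hence $u_M>0$, and $Q_0>0$ on $[0,\sqrt3]$. Positivity of the coefficients also gives $Q_1(0)>0$. Lemma 2 applies.

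### E. Type III

The reflection $(\theta,\alpha,f)\mapsto(-\theta,-\alpha,-f)$ preserves good configurations. We may therefore work with $\alpha=-\beta$, where $0\le\beta\le30^\circ$.

Now $q_1=90^\circ+\beta$, and (15) holds for all $1\le j<M$ except $j=r$. For these steps it gives $q_{j+1}\ge0$, with strict inequality if $\beta>0$, and

$$R_{j+1}^2-R_j^2=2k_j\cos\beta+1-2\sin\beta. \tag{17}$$

This is nonnegative, and positive for $\beta<30^\circ$.

At the exceptional step, $Z_{r+1}=Z'-1$, where $Z'=Z_r+z_r$. The quantity $|Z'|^2-R_r^2$ is given by the right side of (17) with $j=r$. The argument of $Z'$ is

$$\Psi'=\theta_r-\beta-\arctan\frac{1-\sin\beta}{k_r+\cos\beta}\ \ge\ \theta_r-45^\circ-\frac\beta2 .$$

At $\beta=0$ we have $\Psi'<90^\circ$. Let $\beta_0$ be the first value at which $\Psi'=270^\circ$, or $30^\circ$ if there is none. We claim that on $[0,\beta_0]$

$$\operatorname{Re}Z_{r+1}\le0,\qquad R_{r+1}>R_r. \tag{18}$$

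If $\theta_r\le270^\circ-\beta$, then $\operatorname{Re}z_l\le-\sin\beta$ for $1\le l\le r$. This gives the first inequality, and

$$R_{r+1}^2=|Z'|^2-1-2\operatorname{Re}Z_{r+1}\ge R_r^2+2k_r\cos\beta+2(r-1)\sin\beta>R_r^2 .$$

Otherwise $180^\circ\le\Psi'\le270^\circ$. Then $\operatorname{Re}Z'\le0$ and $R_{r+1}>|Z'|\ge R_r$. This proves (18).

We can thus choose $\Psi_{r+1}\in[90^\circ,270^\circ]$ continuously. At $\beta=0$ we get $S=180^\circ+\arcsin(1/r)<360^\circ$. At $\beta_0$ we get $S>360^\circ$ in each possible case:

- If $\Psi'=270^\circ$, then $Z_{r+1}=-1-i|Z'|$, and $\theta_{r+1}=270^\circ+\beta_0$.
- Otherwise $\beta_0=30^\circ$. Then $q_1=120^\circ$, $q_2=\dots=q_r=60^\circ$ and $\Psi'=r\cdot60^\circ$, so $r$ is 3 or 4. For $r=4$, $Z_5=\sqrt3\,e^{i210^\circ}$ and $\theta_5>270^\circ$. For $r=3$, $Z_4=-2$ and $\theta_4=240^\circ$, while $M\ge5$ and $q_5>0$.

So $S$, which is analytic on $(0,\beta_0)$, crosses $360^\circ$ there. At the crossing, (17) and (18) give $0<k_2<\dots<k_M$. Case (i) of Lemma 2 applies.

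**Proof of Theorem (a) for $P\ge3$.** For every type, Lemma 2 gives good configurations of $C$ with $|f|>1/2$ on an open subinterval of $(0,\pi/2)$. Shrink it by Lemma 3, once for each component of $D$, and take a compact subinterval $I$. Lemma 1 gives the trapping region. For $P\ge4$ the set $D$ is connected, so the lemma also gives the periodic orbit. ∎

## IV. NEAREST NEIGHBORS: P=1 CASE

With one input per oscillator, a single rapidly slipping link opens the only loop of the network. This leads to part (b).

**Proof of Theorem (b).** In Eq. (2), put $\phi_i=\theta_{i+1}-\theta_i-\alpha$, $V_i=\gamma\dot\theta_i$ and $U_i=V_{i+1}-V_i$. With primes denoting derivatives in $T=\gamma t$,

$$V_i'+V_i=\sin\phi_i,\qquad\gamma^2\phi_i'=U_i .$$

The velocities in Eq. (1) are $\mu V_i/\varepsilon$. Every solution eventually satisfies $|V_i|\le2$ and $|V_i'|\le3$.

Suppose the claim fails. After shifting time, we obtain solutions with $\gamma_n\to0$ that satisfy these bounds on $[-n,\infty)$ and have $\max_i|U_i(0)|\ge c>0$. Along a subsequence, $V_i$ converges locally uniformly to a bounded Lipschitz function on $\mathbb R$, and $\sin\phi_i$ converges weak-$*$ to some $f_i$. The limits satisfy $V_i'+V_i=f_i$.

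Since $U_i\sin\phi_i=-\gamma^2(\cos\phi_i)'$ tends to zero as a distribution, $U_if_i=0$ almost everywhere. At almost every time where $U_i=0$ we also have $U_i'=0$, and hence $f_i=f_{i+1}$.

So, at almost every time, each $f_i$ equals either $0$ or $f_{i+1}$. On a ring this forces all $f_i$ to be equal. Therefore $U_i'=-U_i$ on $\mathbb R$. Boundedness gives $U_i\equiv0$, contradicting $\max_i|U_i(0)|\ge c$. ∎

## V. DISCUSSION AND CONCLUSION

The directed ring has stable chimeras with a frequency gap proportional to $\mu$ exactly when $P\ge2$. Their existence involves no threshold in $P/N$. The result includes the ring $N=100$, $P=15$, where none were found in Ref. [14], and it gives a stable one-solitary state for $P=2$ at every size $N\ge5$.

The chimera region contains an unbounded strip $I\times(\mu_0,\infty)$, so it is not confined to islands. For large $\mu$, these chimeras are stable while synchrony is not. Indeed, the synchronous state has the nonreal stiffness eigenvalue $\lambda=\cos\alpha\sum_{j=1}^P(1-e^{2\pi ij/N})$, and $s^2+\gamma s+\lambda$ has an unstable root for small $\gamma$.

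The proof gives no lower bound on the length of $I$ and no explicit $\mu_0$. Both depend on $N$ and $P$, and the strips and basins may be thin. The theorem is therefore compatible with the failure to find chimeras from random initial conditions at moderate coupling.

Two questions remain open. For $P=3$, we have not determined the slow relative motion of the components of $D$ inside the trapping region. For $P=1$, part (b) does not exclude chimeras at moderate coupling or with a smaller gap, such as the numerical islands at $N=3$ [14]. We do not know whether stable ones exist for $N>3$.

**Data availability:** No data were generated in this work.
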